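\documentclass[a4paper,USenglish]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\MAJ}{\mathsf{MAJ}}
\newcommand{\MID}{\mathsf{MID}}
\newcommand{\Prod}{\textnormal{\textsc{Prod}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\bit}{bit}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\fr}{frac}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\title{Products in threshold circuits: A complete problem between depth three and depth four}
\author{Claude}
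\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multiplication of $n$ integers of $n$ bits by majority circuits of polynomial size. The least possible depth has been known since the early 1990s to be three or four. We show that it is four unless all of $\TC$ collapses to depth three. The main step is to prove that the bits of such a product are complete, under projections, for a circuit class lying between these two depths.
\end{abstract}

\section{Introduction}

The basic operations on integers can be carried out by majority circuits of constant depth and polynomial size, that is, in the class $\TC$. For almost all of them the optimal depth was found thirty years ago. Siu and Roychowdhury~\cite{SR94}, using the work of Goldmann, H{\aa}stad and Razborov~\cite{GHR92}, showed that iterated addition has depth two and that multiplication, division and powering have depth three. Matching lower bounds come from the theorem of Hajnal et al.~\cite{HMPST93} that the inner product modulo two needs depth three (see also~\cite{Weg93} and the survey~\cite{Raz92}).

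The notable exception is \emph{iterated multiplication}, also called multiple product, where $n$ integers of $n$ bits are to be multiplied. It belongs to $\TC$~\cite{BCH86,RT92}, even uniformly~\cite{HAB02}. Siu et al.~\cite{SBKH93} gave circuits of depth five and Siu and Roychowdhury~\cite{SR94} lowered the depth to four, while the best lower bound is three. To our knowledge this gap has remained open, with partial results in both directions. Maciel and Th\'erien~\cite{MT98} showed that three layers of majority gates suffice if layers of AND and OR gates are not counted. Krause~\cite{Kra95} showed that decomposing the product by Chinese remaindering does not give efficient circuits of depth three. His result leaves open the possibility that another method does.

In this paper we show that no method does, unless the depth hierarchy collapses: \emph{iterated multiplication has polynomial-size majority circuits of depth three if and only if every function in $\TC$ does.} We do not prove an unconditional lower bound. By the equivalence, such a bound is the same thing as a separation of depth three from depth four. Observe also that the familiar $\TC$-hardness of arithmetic~\cite{CSV84} says nothing about this question, because its reductions add layers. The product of two integers is hard in that sense and nevertheless has depth three. Our proof has two steps.

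The first step is a completeness result. We consider the class $\MID_3$ of functions computed by two layers of symmetric gates followed by a gate which outputs one bit of a weighted sum. Gates which output a middle bit were studied by Green et al.~\cite{GKRST95} in connection with counting classes. The usual algorithm, based on Chinese remaindering and discrete logarithms~\cite{BCH86}, places the bits of a product in $\MID_3$. We show that, conversely, every function in $\MID_3$ is obtained from a single bit of a product by substituting literals and constants for the digits of the factors. The three layers are simulated by Hensel's lemma, by a shift in a table of digits and by partial fractions.

The second step is to show that $\MID_3$ is not contained in depth three unless depth four is. Here we use Levin's proof~\cite{Lev87} of Yao's XOR lemma. Chen, Lyu and Williams~\cite{CLW20} observed that this proof produces a bounded linear combination of circuits rather than a majority, and Chen et al.~\cite{CLLO21} went on to relate majority gates to approximate linear sums. We adapt this idea to roots of unity, where the tensor powers required by the XOR lemma do not cost an additional layer.

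Finally, we combine the two steps. The result is quantitative: up to polynomials, iterated multiplication is the hardest function of depth four for circuits of depth three. In particular, an exponential gap between the two depths for any function implies one for iterated multiplication.

\section{Preliminaries}

\subparagraph*{Circuit classes}

All circuits and reductions in this paper are nonuniform. We write $[P]$ for the truth value, $0$ or $1$, of a statement $P$. For $u,b\in\N$ we set $\bit_b(u)=\lfloor u/2^b\rfloor \bmod 2$. It is convenient to count the constants $0$ and $1$ among the literals. A \emph{projection} of a Boolean function is obtained by replacing each of its variables by a literal. We call a nonempty class $\cG$ of Boolean functions \emph{closed} if it is closed under projections and negation. We set
\[
\Maj_m(\cG)=\bigl\{[g_1+\dots+g_m\ge t] \;\big|\; g_1,\dots,g_m\in\cG,\ t\in\{0,\dots,m+1\}\bigr\},
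\]
where the $g_j$ need not be distinct. If $\cG$ is closed, then it contains both constants and $\Maj_m(\cG)$ is closed as well.

In constant depth the number of wires and the maximal fan-in of a circuit are polynomially related, so we use the fan-in as our measure.

\begin{defi}
Let $T_0(m)=S_0(m)$ be the set of literals. For $d\ge1$ we define the following sets.
\begin{itemize}
\item $T_d(m)=\Maj_m(T_{d-1}(m))$.
\item $S_d(m)$ consists of the functions $\varphi(g_1+\dots+g_m)$ with $g_j\in S_{d-1}(m)$ and an arbitrary map $\varphi\colon\{0,\dots,m\}\to\{0,1\}$.
\item $M_d(m)$ consists of the functions $\bit_b(w_1g_1+\dots+w_mg_m)$ with $g_j\in S_{d-1}(m)$, $w_j\in\N$ and $b\le m$.
\end{itemize}
A sequence $(f_n)$ of Boolean functions is in $\MAJ_d$ if $f_n\in T_d(m(n))$ for some polynomial $m$, and it is in $\MID_d$ if $f_n\in M_d(m(n))$ for some polynomial $m$.
\end{defi}

A wire of integer weight $w$ can be replaced by $|w|$ wires from the same gate or from its negation. Hence $\MAJ_d$ is the usual class, often written $\widehat{LT}_d$, of threshold circuits of depth $d$ with polynomial size and polynomial weights, and $\TC=\bigcup_d\MAJ_d$. Padding with zeros shows that the sets above grow with $m$, and that $T_d(m)\subseteq T_{d+1}(m)$. We also have $T_d(m)\subseteq S_d(m)$. The identity
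\[
[g_1+\dots+g_m\ge t]=\bit_m(g_1+\dots+g_m+2^m-t)
\]
then gives $\MAJ_d\subseteq\MID_d$. A function in $S_d(m)$ depends on at most $m^d$ variables.

\subparagraph*{Integers}

We write $\fr(y)$ for the fractional part of a real number $y$. We will need three elementary lemmas. The first lets us compute a bit from an approximation.

\begin{lem}\label{lem:round}
Let $u,v,b,b'\in\N$. If $v/2^{b'+1}\equiv u/2^{b+1}+\eta \pmod 1$ with $0\le\eta<2^{-b-1}$, then $\bit_{b'}(v)=\bit_b(u)$.
\end{lem}

\begin{proof}
We have $\bit_b(u)=1$ if and only if $\fr(u/2^{b+1})\in[1/2,1)$, and similarly for $v$. The numbers $\fr(u/2^{b+1})$, $1/2$ and $1$ are multiples of $2^{-b-1}$. So adding $\eta$ to the first does not move it out of $[0,1/2)$ or out of $[1/2,1)$.
\end{proof}

The second says that, modulo a power of a prime $p$ and up to a factor $p$, every function on $\{0,\dots,m\}$ is a product of linear functions.

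\begin{lem}\label{lem:split}
Let $p>m$ be a prime, let $Q$ be a power of $p$ and let $r_0,\dots,r_m\in\Z$. There are $a_0,\dots,a_m\in\Z$ such that
\[
\prod_{t=0}^m (s-a_t)\equiv p\,r_s \pmod{Q}\qquad\text{for all } s\in\{0,\dots,m\}.
\]
\end{lem}

\begin{proof}
The differences between the points $0,\dots,m$ are units modulo $Q$. So there is a polynomial $r\in(\Z/Q\Z)[X]$ of degree at most $m$ with $r(s)=r_s$ at these points. The polynomial
\[
R(X)=\prod_{t=0}^m(X-t)+p\,r(X)
\]
is monic of degree $m+1$, and $R(s)=p\,r_s$ for $s\in\{0,\dots,m\}$. Modulo $p$ it has the simple roots $0,\dots,m$. By Hensel's lemma they lift to roots $a_0,\dots,a_m$ modulo $Q$. The differences between these roots are units, hence $R(X)=\prod_t(X-a_t)$.
\end{proof}

The third says that a linear form modulo an odd number can be written down without performing any addition.

\begin{lem}\label{lem:pack}
Let $Q<2^\lambda$ be an odd positive integer, let $u_0,\dots,u_k\in\Z$ and let $\ell_0,\dots,\ell_k$ be literals. There is a string of $(k+1)\lambda$ literals which, under every assignment, is the binary expansion of an integer congruent to $\sum_h u_h\ell_h$ modulo $Q$.
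\end{lem}

\begin{proof}
Choose $v_h\in\{0,\dots,Q-1\}$ with $v_h2^{h\lambda}\equiv u_h\pmod Q$. The terms of $\sum_h \ell_hv_h2^{h\lambda}$ occupy disjoint blocks of $\lambda$ binary digits, and each digit of block $h$ is either $0$ or $\ell_h$.
\end{proof}

\section{Bits of a product}

We start by locating the following problem exactly.

\medskip
\noindent\fbox{\begin{minipage}{.8\textwidth}
$\Prod_n$\\
\textbf{Input:} Integers $z_1,\dots,z_n\in\{0,\dots,2^n-1\}$ in binary.\\
\textbf{Problem:} Compute $\bit_b(z_1\cdots z_n)$ for $0\le b<n^2$.
\end{minipage}}
\medskip

We call these $n^2$ Boolean functions the bits of $\Prod_n$. By adding leading zeros and factors equal to $1$, each of them is a projection of a bit of $\Prod_N$ for any $N\ge n$.

\begin{thm}\label{thm:complete}
Iterated multiplication is $\MID_3$-complete under projections. More precisely, there is an integer constant $c$ such that for all $m,n\ge2$:
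\begin{enumerate}
\item every function in $M_3(m)$ is a projection of a bit of $\Prod_{m^c}$,
\item every bit of $\Prod_n$ is in $M_3(n^c)$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with hardness. Let $f\in M_3(m)$. Unfolding the definition, we have $f=\bit_b(W)$ with $b\le m$ and
\[
W=\sum_{j=1}^m w_j\,\varphi_j(e_j),\qquad
e_j=\sum_{i=1}^m\psi_{ji}(s_{ji}),\qquad
s_{ji}=\sum_{h=1}^m\ell_{jih}.
\]
Here the $\ell_{jih}$ are literals, and the $\varphi_j$ and $\psi_{ji}$ map $\{0,\dots,m\}$ to $\{0,1\}$. The quantities $s_{ji}$, $e_j$ and $W$ depend on the input of $f$.

Each gate $\varphi_j$ of the second layer gets its own modulus. Let $p_1,\dots,p_m$ be the first $m$ primes larger than $m$. They are odd and at most $O(m\log m)$. We set
\[
B_j=p_j^{2m+3},\qquad Q_j=p_j^m B_j^{m+1},\qquad Q=Q_1\cdots Q_m.
\]
Then $B_j\ge m2^{b+3}$, and $Q$ has $\lambda=O(m^3\log m)$ binary digits.

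We first simulate the bottom layer. For all $j$ and $i$, Lemma~\ref{lem:split} gives integers $a_{ji0},\dots,a_{jim}$ such that
\[
\prod_{t=0}^m(s-a_{jit})\equiv p_jB_j^{\psi_{ji}(s)}\pmod{Q_j}\qquad\text{for all } s\in\{0,\dots,m\}.
\]
Let $u_j$ be congruent to $1$ modulo $Q_j$ and to $0$ modulo $Q/Q_j$. For $1\le i\le m$ and $0\le t\le m$ we apply Lemma~\ref{lem:pack} to the form
\[
\sum_{j,h}u_j\ell_{jih}-\Bigl(\sum_j u_ja_{jit}\Bigr)\cdot 1 .
\]
We obtain a nonnegative integer $y_{it}$ whose $(m^2+1)\lambda$ binary digits are literals, and which satisfies $y_{it}\equiv s_{ji}-a_{jit}\pmod{Q_j}$ for every $j$. The product $Y=\prod_{i,t}y_{it}$ therefore satisfies
\begin{equation}\label{eq:residue}
Y\equiv\prod_{i=1}^m p_jB_j^{\psi_{ji}(s_{ji})}=p_j^mB_j^{e_j}\pmod{Q_j}\qquad\text{for every } j.
\end{equation}

We next simulate the second layer. Multiplication by $B_j^{e_j}$ shifts an expansion in base $B_j$ by $e_j$ places, so we can use it to read a table. For $e\in\{0,\dots,m\}$ let
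\[
\theta_j(e)=\fr\bigl(w_j\varphi_j(e)/2^{b+1}\bigr),\qquad d_{je}=\lceil B_j\theta_j(e)\rceil .
\]
Since $\theta_j(e)\le1-2^{-b-1}$ and $B_j\ge2^{b+1}$, we have $0\le d_{je}\le B_j-1$. So the $d_{je}$ are the digits in base $B_j$ of
\[
\beta_j=\sum_{e=0}^m d_{je}B_j^{-e-1}.
\]
It follows that $d_{je}/B_j\le\fr(B_j^e\beta_j)<(d_{je}+1)/B_j$, and thus
\begin{equation}\label{eq:table}
0\le\fr(B_j^e\beta_j)-\theta_j(e)<\frac{2}{B_j}\le\frac{2^{-b-2}}{m}.
\end{equation}
Set $\alpha_j=\beta_j/p_j^m$. As $\alpha_jQ_j$ is an integer, (\ref{eq:residue}) gives $Y\alpha_j\equiv B_j^{e_j}\beta_j\pmod1$.

For the top gate we add these congruences. Let $\alpha=\sum_j\alpha_j$, a constant with $0\le\alpha<1$. We have $\sum_j\theta_j(e_j)\equiv W/2^{b+1}\pmod 1$, so (\ref{eq:table}) yields
\[
Y\alpha\equiv W/2^{b+1}+\eta\pmod1\qquad\text{with } 0\le\eta<2^{-b-2}.
\]
It remains to replace $\alpha$ by an integer factor. Let $L=m(m+1)(m^2+1)\lambda+b+2$, so that $Y<2^{L-b-2}$, and let $A=\lceil2^L\alpha\rceil$. Then $0\le AY/2^L-Y\alpha<2^{-b-2}$. By Lemma~\ref{lem:round},
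\[
f=\bit_b(W)=\bit_{L-1}\Bigl(A\prod_{i,t}y_{it}\Bigr).
\]
This product has $m(m+1)+1$ factors. Each has at most $L+1=O(m^7\log m)$ binary digits, all of which are literals. This proves the first claim.

The second claim is the algorithm of~\cite{BCH86} in a convenient form. Let $Z=z_1\cdots z_n<2^{n^2}$ and $b<n^2$. We first show that $[Z\equiv v \bmod p]\in S_2(n^2p)$ for every prime $p$ and every $v$. Fix a primitive root modulo $p$. Let $\ind(z)\in\{0,\dots,p-2\}$ be the discrete logarithm of $z$ if $p\nmid z$, and let $\ind(z)=np$ otherwise. The residue of $Z$ is determined by
\[
\sum_{i=1}^n\ind(z_i)=\sum_{i=1}^n\sum_{t=1}^{np}[\ind(z_i)\ge t].
\]
Each term on the right is a function of $\sum_{k<n}(2^k\bmod p)\bit_k(z_i)$, which is a sum of at most $np$ literals. This gives the two layers of symmetric gates.

Now let $P$ be the product of the first $r=2n^2+1$ primes and let $a=\lceil P/2^{b+1}\rceil$. Since $P\ge2^r$ and $b+2\le n^2+1$, we have $0\le Za/P-Z/2^{b+1}<2^{-b-2}$. By partial fractions there are integers $a_p$ with $a/P\equiv\sum_{p\mid P}a_p/p\pmod1$. Hence
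\[
\frac{Za}{P}\equiv\sum_{p\mid P}\sum_{v=0}^{p-1}\fr(a_pv/p)\,[Z\equiv v\bmod p]\pmod1 .
\]
Let $D=b+2+\lceil\log_2r\rceil$ and
\[
V=\sum_{p\mid P}\sum_{v=0}^{p-1}\bigl\lceil2^D\fr(a_pv/p)\bigr\rceil\,[Z\equiv v\bmod p].
\]
Exactly $r$ of the brackets are equal to $1$, so rounding up adds less than $r2^{-D}\le2^{-b-2}$ to $V/2^D$. By Lemma~\ref{lem:round} we get $\bit_b(Z)=\bit_{D-1}(V)$. All the primes are $O(n^2\log n)$, so this function is in $M_3(n^{O(1)})$.
\end{proof}

From now on $c$ denotes the constant of Theorem~\ref{thm:complete}. We recall the known upper bound.

\begin{lem}[\cite{SR94}]\label{lem:SR}
There is a polynomial $m$ such that every bit of $\Prod_n$ is in $T_4(m(n))$.
\end{lem}

Together with Theorem~\ref{thm:complete} it gives $\MAJ_3\subseteq\MID_3\subseteq\MAJ_4$.

\section{Linear combinations of gates}

We now suppose that iterated multiplication is computed by a majority gate whose inputs come from a closed class $\cG$. We will show that every function of depth three is then close to a linear combination of functions from $\cG$. A majority gate can absorb such a combination, and this saves a layer.

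For a complex-valued function $H$ on a Boolean cube, let $\|H\|$ be the minimum of $\sum_g|\gamma_g|$ over all representations $H=\sum_{g\in\cG}\gamma_gg$ with $\gamma_g\in\C$. If there is no representation we set $\|H\|=\infty$. We have $|H(x)|\le\|H\|$ for all $x$, and fixing variables does not increase $\|H\|$.

We first pass from bits to roots of unity.

\begin{lem}\label{lem:phase}
Let $q=2^{b+1}\ge4$ and $\omega=e^{2\pi\ii/q}$. Let $U$ be a function from a Boolean cube to $\N$ such that $\bit_b(U)$ and $\bit_b(U+q/4)$ are in $\Maj_s(\cG)$. Then there is a function $G$ with $\|G\|\le10s$ and $\re(G\omega^{-U})\ge1$ everywhere.
\end{lem}

\begin{proof}
Write $\bit_b(U)=[g_1+\dots+g_s\ge t]$ and set $F=2t-1-2\sum_jg_j$. Then $\|F\|\le4s+1\le5s$. Let $\phi=2\pi U/q$. Where the bit is $0$ we have $F\ge1$ and $\sin\phi\ge0$. Where it is $1$ we have $F\le-1$ and $\sin\phi\le0$. So $F\sin\phi\ge|\sin\phi|$ everywhere. The same argument applied to $U+q/4$ gives a function $F'$ with $\|F'\|\le5s$ and $F'\cos\phi\ge|\cos\phi|$. For $G=F'+\ii F$ we obtain
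\[
\re(G\omega^{-U})=F'\cos\phi+F\sin\phi\ge|\cos\phi|+|\sin\phi|\ge1.\qedhere
\]
\end{proof}

The function $G$ only points roughly in the direction of $\omega^U$. If we have this weak property for a tensor power, we get a good approximation of a single factor. This is Levin's argument~\cite{Lev87}, as used in~\cite{CLW20}, for complex values and followed by the minimax theorem.

\begin{lem}\label{lem:xor}
Let $X$ be a Boolean cube and let $\chi\colon X\to\C$ take values of modulus $1$. Suppose that $G\colon X^k\to\C$ satisfies $\|G\|\le R$ and
\[
\re\Bigl(G(x_1,\dots,x_k)\prod_{i=1}^k\overline{\chi(x_i)}\Bigr)\ge1\qquad\text{for all } x_1,\dots,x_k\in X.
\]
Then there is a function $H\colon X\to\C$ with $\|H\|\le R$ and $|H-\chi|\le\sqrt{2\ln(R)/k}$ everywhere.
\end{lem}

\begin{proof}
Let $K$ be the set of functions $H\colon X\to\C$ with $\|H\|\le R$ and $|H|\le1$ everywhere. This set is convex. It is compact because there are only finitely many Boolean functions on $X$. Set $\varepsilon=\ln(R)/k$. We claim that for every probability distribution $\mu$ on $X$ there is an $H\in K$ with $\E_\mu[\re(H\overline\chi)]\ge1-\varepsilon$.

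For $0\le i\le k$ define
\[
G_i(x_1,\dots,x_i)=\E\Bigl[G(x_1,\dots,x_k)\prod_{j>i}\overline{\chi(x_j)}\Bigr],
\]
where $x_{i+1},\dots,x_k$ are drawn independently from $\mu$. Let $V_i$ be the maximum of $|G_i|$. We have
\begin{equation}\label{eq:step}
G_{i-1}(a)=\E_{x\sim\mu}\bigl[G_i(a,x)\overline{\chi(x)}\bigr]\qquad\text{for } a\in X^{i-1}.
\end{equation}
Together with the hypotheses on $G$ this gives $1\le V_0\le V_1\le\dots\le V_k\le R$. Hence there is an $i$ with $V_{i-1}/V_i\ge R^{-1/k}\ge1-\varepsilon$. Choose $a\in X^{i-1}$ and a complex number $\zeta$ of modulus $1$ such that $\zeta G_{i-1}(a)=V_{i-1}$, and set
\[
H(x)=\zeta\,G_i(a,x)/V_i .
\]
Then $|H|\le1$. The function $G_i(a,\cdot)$ is an average of restrictions of $G$, each multiplied by a number of modulus $1$. Since $V_i\ge1$, it follows that $\|H\|\le R$. Finally, (\ref{eq:step}) gives $\E_\mu[H\overline\chi]=V_{i-1}/V_i$, which proves the claim.

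The expression $\E_\mu[\re(H\overline\chi)]$ is bilinear over the reals in $\mu$ and $H$. By the minimax theorem there is therefore a single $H\in K$ with $\re(H(x)\overline{\chi(x)})\ge1-\varepsilon$ for all $x$. For this function,
\[
|H-\chi|^2=|H|^2+1-2\re(H\overline\chi)\le2\varepsilon.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:absorb}
Let $\cG$ be closed, let $m\ge300$ and let $1\le s\le2^{m^4}$. If every bit of $\Prod_{m^{11c}}$ is in $\Maj_s(\cG)$, then
\[
\Maj_m(S_3(m))\subseteq\Maj_{m^{11}s^2}(\cG).
\]
\end{prop}

\begin{proof}
By Theorem~\ref{thm:complete} and closure under projections, the hypothesis gives
\begin{equation}\label{eq:mid}
M_3(m^{11})\subseteq\Maj_s(\cG).
\end{equation}
Consider a function $F=[f_1+\dots+f_m\ge t]$ with $f_1,\dots,f_m\in S_3(m)$. The $f_j$ together depend on at most $m^4$ variables. Let $X$ be the cube on these variables. We set $\delta=1/(6m)$ and $\Lambda=20ms$.

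Let $f$ be one of the $f_j$. We first approximate it by a linear combination. Write $f=\varphi(W)$, where $W$ is a sum of $m$ functions from $S_2(m)$. Let $q=2^{b+1}$ be the power of two with $m<q\le2m$ and let $\omega=e^{2\pi\ii/q}$. Extending $\varphi$ by zeros and taking its Fourier expansion on $\Z/q\Z$, we get
\[
f=\sum_{a=0}^{q-1}\hat\varphi(a)\,\omega^{aW}\qquad\text{with } |\hat\varphi(a)|\le1 .
\]
Fix $a$ and let $k=m^9$. On $X^k$ consider the function
\[
U(x_1,\dots,x_k)=aW(x_1)+\dots+aW(x_k).
\]
Both $U$ and $U+q/4$ are weighted sums of at most $km+1\le m^{11}$ functions from $S_2(m)$. So by (\ref{eq:mid}) the functions $\bit_b(U)$ and $\bit_b(U+q/4)$ are in $\Maj_s(\cG)$. Since $\omega^U=\prod_i\omega^{aW(x_i)}$, Lemma~\ref{lem:phase} provides the hypothesis of Lemma~\ref{lem:xor} for $\chi=\omega^{aW}$ and $R=10s$. We have $\ln R\le m^4$, so we obtain a function $H_a$ with
\[
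\|H_a\|\le10s\qquad\text{and}\qquad|H_a-\omega^{aW}|\le\sqrt2\,m^{-5/2}.
\]
Now let $H=\re\sum_a\hat\varphi(a)H_a$. Then $H=\sum_{g\in\cG}\gamma_gg$ with real coefficients and $\sum_g|\gamma_g|\le10qs\le\Lambda$. Moreover, as $m\ge288$,
\[
|f-H|\le2\sqrt2\,m^{-3/2}\le\delta .
\]

We next make this combination short by sampling, as in~\cite{BS92}. Draw the function $\operatorname{sign}(\gamma_g)\,g$ with probability $|\gamma_g|/\Lambda$, and the zero function with the remaining probability. Let $h_1,\dots,h_r$ be $r=m^{10}s^2$ independent draws. By Hoeffding's inequality, for each $x\in X$ the probability that $\frac\Lambda r\sum_ih_i(x)$ differs from $H(x)$ by more than $\delta$ is at most
\[
2\exp\Bigl(-\frac{r\delta^2}{2\Lambda^2}\Bigr)=2\exp\Bigl(-\frac{m^6}{28800}\Bigr)\le2\exp(-3m^4)<\frac1{|X|}.
\]
So there is a choice of the $h_i$ for which $|f-\frac\Lambda r\sum_ih_i|\le2\delta$ on all of $X$.

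We do this for every $f_j$ and call the resulting functions $h_{j1},\dots,h_{jr}$. Then $\frac\Lambda r\sum_{j,i}h_{ji}$ is within $2m\delta=1/3$ of the integer $\sum_jf_j$, so
\[
F=\Bigl[\sum_{j,i}h_{ji}\ge\frac r\Lambda\Bigl(t-\frac12\Bigr)\Bigr].
\]
Each $h_{ji}$ is $g$ or $-g$ for some $g\in\cG$. We replace $-g$ by $1-g\in\cG$ and adjust the threshold. This shows that $F\in\Maj_{mr}(\cG)$, and $mr=m^{11}s^2$.
\end{proof}

\section{Depth three}

We can now draw the consequences for majority circuits. Let $s(n)$ be the least $s\ge1$ such that all bits of $\Prod_n$ are in $T_3(s)$. This function is nondecreasing.

\begin{thm}\label{thm:transfer}
For all $m\ge300$ we have $T_4(m)\subseteq T_3\bigl(m^{11}s(m^{11c})^2\bigr)$.
\end{thm}

\begin{proof}
Let $s=s(m^{11c})$. A function in $T_4(m)$ depends on at most $m^4$ variables. If $s>2^{m^4}$, its disjunctive normal form shows that it is in $T_2(s)$, and we are done. Otherwise we apply Proposition~\ref{prop:absorb} with $\cG=T_2(s)$ and get
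\[
T_4(m)\subseteq\Maj_m(S_3(m))\subseteq\Maj_{m^{11}s^2}(T_2(s))\subseteq T_3(m^{11}s^2).\qedhere
\]
\end{proof}

Thus lower bounds for depth three pass from any sequence in $\MAJ_4$ to iterated multiplication. For instance, if some sequence in $\MAJ_4$ needs majority circuits of size $2^{n^{\Omega(1)}}$ in depth three, then $s(n)\ge2^{n^{\Omega(1)}}$. For polynomial size we obtain our main result.

\begin{thm}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item Iterated multiplication has majority circuits of depth three and polynomial size.
\item $\TC=\MAJ_3$.
\item $\MAJ_4=\MAJ_3$.
\item $\MID_3=\MAJ_3$.
\end{enumerate}
If they fail, the optimal depth of iterated multiplication is exactly four.
\end{thm}

\begin{proof}
Assume the first statement, so that $s(n)$ is polynomially bounded. By Theorem~\ref{thm:transfer} there is an integer $C\ge1$ such that $T_4(m)\subseteq T_3(m^C)$ for all $m\ge300$. If $T_d(m)\subseteq T_3(m')$ with $m'\ge m\ge300$, then
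\[
T_{d+1}(m)=\Maj_m(T_d(m))\subseteq T_4(m')\subseteq T_3\bigl((m')^C\bigr).
\]
By induction $T_d(m)\subseteq T_3\bigl(m^{C^{d-3}}\bigr)$ for every $d\ge3$, which gives the second statement.

The second statement implies the third, and the third implies the fourth because $\MAJ_3\subseteq\MID_3\subseteq\MAJ_4$.

Assume the fourth statement. For each $n$ let $f_n$ be a bit of $\Prod_n$ which requires fan-in $s(n)$ in depth three. By Theorem~\ref{thm:complete} the sequence $(f_n)$ is in $\MID_3$. So it is in $\MAJ_3$, and $s(n)$ is polynomially bounded.

The last sentence follows from Lemma~\ref{lem:SR}.
\end{proof}

Proposition~\ref{prop:absorb} holds for every closed class, so the result extends to circuits which first preprocess their input. Let $\MAJ_3\circ\AC$ be the class defined by polynomial-size majority circuits of depth three whose inputs are computed by polynomial-size constant-depth circuits of AND, OR and NOT gates. In contrast to the construction of Maciel and Th\'erien~\cite{MT98}, the additional gates are here allowed only below the majority gates.

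\begin{prop}
Iterated multiplication has $\MAJ_3\circ\AC$ circuits if and only if $\TC=\MAJ_3\circ\AC$.
\end{prop}

\begin{proof}
One direction follows from Lemma~\ref{lem:SR}. For the other, let $T_{d,e}(m)$ be defined like $T_d(m)$, with the literals replaced by the functions which have AND/OR circuits over literals of depth at most $e$ and fan-in at most $m$. These classes are closed. Suppose that the bits of $\Prod_n$ are in $T_{3,e}(n^{O(1)})$ for a constant $e$. Proposition~\ref{prop:absorb} with $\cG=T_{2,e}(m^{O(1)})$ gives an integer $C\ge1$ such that $T_4(m)\subseteq T_{3,e}(m^C)$ for all large $m$. Substituting circuits of depth $e'$ for the variables, we get $T_{4,e'}(m)\subseteq T_{3,e+e'}(m^C)$ for every $e'$. The induction from the proof of Theorem~\ref{thm:main} now shows that $T_d(m)\subseteq T_{3,(d-3)e}\bigl(m^{C^{d-3}}\bigr)$ for all $d\ge3$. Hence $\TC\subseteq\MAJ_3\circ\AC$, and the reverse inclusion is clear.
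\end{proof}

\end{document}
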